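\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cn}{div}
\newcommand{\xT}{\mathbf{T}}
\newcommand{\xR}{\mathbf{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ddtt}{\frac{\mathrm{d}^2}{\mathrm{d}t^2}}
\newcommand{\ah}{\vert_{y=h}}
\newcommand{\al}{\vert_{y=\ell}}
\newcommand{\grad}{\nabla_{x,y}}

\title[Convex decay for the Hele-Shaw equation]{A short proof of convex decay\\ for the Hele-Shaw equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
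Alazard proved that, along the Hele-Shaw flow, the integral of $\Phi(h)$ is a non-increasing convex function of time as soon as $\Phi$ and $\Phi'$ are convex. We give a short proof of this theorem, in every dimension, from the divergence theorem and the weak maximum principle. If $\phi$ is the velocity potential, then $\partial_t\phi+\partial_y\phi$ is harmonic and equals the squared speed of the fluid on the free surface, so it is non-negative. The second time derivative of the functional is obtained by integrating this function against $\Phi''$ and $\Phi'''$. The elliptic formulation on which the original proof rests is not needed, and we recover it as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Hele-Shaw equation}
Let $\xT^n$ be a flat torus of dimension $n\ge1$. We study a liquid which fills the region
$$
\Omega(t)=\{(x,y)\in\xT^n\times\xR\,;\,y<h(t,x)\}
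$$
and moves under unit gravity according to Darcy's law. Its velocity is $-\grad\phi$ and its pressure is $P=\phi-y$, where
\begin{equation}\label{phi}
\Delta_{x,y}\phi=0\quad\text{in }\Omega,\qquad \phi\ah=h,\qquad \grad\phi\in L^2(\Omega).
\end{equation}
In particular $P\ah=0$. Write $\nabla=\nabla_x$ and $N=(-\nabla h,1)$. The free surface is carried by the liquid, which means that
\begin{equation}\label{HS}
\partial_t h=-N\cdot\grad\phi\ah.
\end{equation}
This is the Hele-Shaw equation. It is often written $\partial_th+G(h)h=0$. Here $G(h)\psi=N\cdot\grad u\ah$ is the Dirichlet-to-Neumann operator, $u$ being the harmonic extension of $\psi$. A \emph{smooth solution} is a solution in $C^\infty([0,T]\times\xT^n)$.

\subsection{Main results}
Given a function $\Phi\colon\xR\to\xR$, set
$$
I_\Phi(t)=\int_{\xT^n}\Phi(h(t,x))\dx.
$$

\textbf{Lyapunov functions.}
Our purpose is to give a simpler proof of the following result, which is Theorem~1.1 in~\cite{A}.

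\begin{theorem}[Alazard]\label{T1}
Let $n\ge 1$ and let $h$ be a smooth solution of~\eqref{HS}.

$i)$ For every $\Phi\in C^2(\xR)$ with $\Phi''\ge0$, one has $\ddt I_\Phi\le0$.

$ii)$ For every $\Phi\in C^3(\xR)$ with $\Phi''\ge0$ and $\Phi'''\ge0$, one has in addition $\ddtt I_\Phi\ge0$.
\end{theorem}

\begin{remark}
The regular solutions with Sobolev data considered in~\cite{A,AMS} are continuous up to $t=0$ and smooth for $t>0$. For them, one applies the theorem on $[\varepsilon,T]$. The monotonicity and the convexity of $I_\Phi$ then extend to $[0,T]$ by continuity.
\end{remark}

Alazard, Meunier and Smets~\cite{AMS} had obtained $i)$ for a family of even powers and $ii)$ for $\Phi(h)=h^2$. Other Lyapunov functionals were found later by Alazard and Bresch~\cite{AB} and by Alazard and Koch~\cite{AK}. The only earlier proof of the general statement $ii)$ that we know is the one in~\cite{A}. It begins by deriving a second order elliptic equation for $h$ in the variables $(t,x)$, from Lannes' shape derivative formula~\cite{L} and an identity linking the traces of $\partial_y\phi$ and $\nabla\phi$. This equation is then combined with two consequences of the Hopf--Zaremba principle. One is a pointwise inequality of C\'ordoba--C\'ordoba type for $G(h)$ (see~\cite{CM,AMS}), and the other is the positivity of the Rayleigh--Taylor coefficient. None of these five ingredients is used in our proof.

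\textbf{A non-negative harmonic function.}
We work inside the fluid, with the function
$$
w=\partial_t\phi+\partial_y\phi.
$$
It is harmonic and equals $|\grad\phi|^2$ on the free surface, so $w\ge0$. Fix a level $\ell$ below the free surface and let $\Omega_\ell=\{\ell<y<h\}$. Two integrations by parts will give
\begin{equation}\label{main}
\ddtt I_\Phi=\Phi''(\ell)\int_{\xT^n}w\al\dx+\iint_{\Omega_\ell}\Phi'''(y)\,w\dy\dx.
\end{equation}
Each of the two assumptions in $ii)$ gives the sign of one term.

Both steps draw on known ideas. In the free falling frame of~\cite{AK}, the pressure is $p(t,x,y)=P(t,x,y-t)$, and our formula for the trace of $w$ is the usual free boundary condition $\partial_tp=|\grad p|^2$ (see for instance~\cite{CJK}). The bound $w\ge 0$ is a linear consequence of the interior inequality $\partial_tp\ge|\grad p|^2$. For inequalities of this type, see Collins, Kim and Munoz~\cite{CKM} and their references. Testing the flow against a time-independent function is the idea behind Richardson's moments~\cite{R} and the weak formulation of the problem (see Gustafsson~\cite{G}). What we believe to be new is the identity~\eqref{main}, and the proof of Theorem~\ref{T1} that it yields.

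\textbf{The elliptic formulation.}
The function $w$ also gives a quick derivation of the second theorem of~\cite{A} (Theorem~1.3 there). We include it in Section~\ref{S:elliptic}, after the proof of Theorem~\ref{T1} is complete.

\begin{theorem}[Alazard]\label{T2}
Every smooth solution of~\eqref{HS} satisfies
\begin{equation}\label{elliptic}
\Delta_{t,x}h+G(h)\omega-\cn(\omega\nabla h)=0,\qquad\text{where}\quad
\omega=\frac{|\nabla_{t,x}h|^2}{1+|\nabla h|^2}.
\end{equation}
\end{theorem}

In the notation of~\cite{A}, the terms containing $\omega$ add up to $B(h)^*(|\nabla_{t,x}h|^2)$.

\section{Preliminaries}

From now on $h$ is a smooth solution and $\ell$ is any number smaller than the minimum of $h$ on $[0,T]\times\xT^n$. This section contains only textbook facts.

\subsection{The potential}\label{S:potential}
The function $\phi$ is $C^\infty$ in $(t,x,y)$ up to the free surface. Indeed, in the variables $(x,y-h(t,x))$, the problem~\eqref{phi} is a uniformly elliptic Dirichlet problem on a fixed domain, with coefficients and data that are smooth functions of $(t,x)$. Its Lax--Milgram solution therefore depends smoothly on $t$, and regularity up to the boundary \cite[\S6.3]{E} applies to each time derivative in turn.

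For $y\le\ell$, separation of variables gives
$$
\phi(t,x,y)=\sum_\xi c_\xi(t)\,e^{|\xi|(y-\ell)}e^{ix\cdot\xi},
$$
where the $c_\xi(t)$ are the Fourier coefficients of $\phi(t,\cdot,\ell)$. Hence $\phi$ and $\partial_t\phi$ are bounded, their derivatives in $(x,y)$ decay exponentially as $y\to-\infty$, and
\begin{equation}\label{flux}
\int_{\xT^n}\partial_y\phi\al\dx=0.
\end{equation}

\subsection{The divergence theorem}
Let $f\in C^1(\overline{\Omega_\ell})$. By~\eqref{phi} and~\eqref{HS}, the divergence theorem for the field $f\grad\phi$ reads
\begin{equation}\label{green}
\int_{\xT^n}f\ah\,\partial_th\dx
=-\iint_{\Omega_\ell}\grad f\cdot\grad\phi\dy\dx-\int_{\xT^n}(f\partial_y\phi)\al\dx.
\end{equation}

\section{A non-negative harmonic function}

\begin{proposition}\label{P:w}
The function $w=\partial_t\phi+\partial_y\phi$ equals $|\grad\phi|^2$ on the free surface and is non-negative in $\Omega$.
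\end{proposition}

\begin{proof}
Differentiating $P(t,x,h(t,x))=0$ in $t$ and in $x$ gives
\begin{equation}\label{chain}
\partial_tP=-(\partial_yP)\,\partial_th,\qquad \grad P=(\partial_yP)\,N\qquad\text{on }\{y=h\}.
\end{equation}
Since $P=\phi-y$, it follows from~\eqref{HS} that, on $\{y=h\}$,
$$
\partial_t\phi=(\partial_yP)\,N\cdot\grad\phi=\grad P\cdot\grad\phi=|\grad\phi|^2-\partial_y\phi.
$$
This is the first claim. Now $w$ is harmonic and bounded. Given $\varepsilon>0$, the harmonic function $w+\varepsilon(\max h-y)$ is thus non-negative on $\partial\Omega_\ell$ whenever $-\ell$ is large. By the weak maximum principle it is non-negative in $\Omega$, and we let $\varepsilon\to0$.
\end{proof}

\section{Lyapunov functionals}

We now prove Theorem~\ref{T1}. The left-hand side of~\eqref{green} equals $\ddt I_\Phi$ whenever $f\ah=\Phi'(h)$. There are two obvious such functions, $\Phi'(\phi)$ and $\Phi'(y)$. The first one leads to $i)$ and the second one to $ii)$.

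\begin{lemma}\label{L1}
For every $\Phi\in C^2(\xR)$,
$$
\ddt I_\Phi=-\iint_\Omega\Phi''(\phi)\,|\grad\phi|^2\dy\dx.
$$
\end{lemma}

\begin{proof}
This is the usual energy identity: take $f=\Phi'(\phi)$ in~\eqref{green} and let $\ell\to-\infty$. The last term tends to $0$ because $f$ is bounded and $\partial_y\phi$ decays.
\end{proof}

\begin{lemma}\label{L2}
The identity~\eqref{main} holds for every $\Phi\in C^3(\xR)$.
\end{lemma}

\begin{proof}
Let $F\in C^2(\xR)$ and take $f=F'(y)$ in~\eqref{green}. The last term vanishes by~\eqref{flux}, so
\begin{equation}\label{first}
\ddt I_F=-\iint_{\Omega_\ell}F''(y)\,\partial_y\phi\dy\dx.
\end{equation}
Choose $F=\Phi$, write $\partial_y\phi=\partial_yP+1$ and integrate by parts in $y$. As $P\ah=0$, we get
$$
\ddt I_\Phi=\Phi''(\ell)\int_{\xT^n}P\al\dx+\iint_{\Omega_\ell}\Phi'''(y)\,P\dy\dx-I_{\Phi'}+|\xT^n|\,\Phi'(\ell).
$$
Differentiate this in time. The motion of the boundary contributes nothing to the double integral, again because $P\ah=0$. Using $\partial_tP=\partial_t\phi$, and~\eqref{first} with $F=\Phi'$, we find
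$$
\ddtt I_\Phi=\Phi''(\ell)\int_{\xT^n}\partial_t\phi\al\dx+\iint_{\Omega_\ell}\Phi'''(y)\,(\partial_t\phi+\partial_y\phi)\dy\dx.
$$
By~\eqref{flux}, $\partial_t\phi$ may be replaced by $w$ in the first integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Lemma~\ref{L1} gives $i)$. Lemma~\ref{L2} gives $ii)$, since $w\ge0$ by Proposition~\ref{P:w}.
\end{proof}

\section{Elliptic formulation}\label{S:elliptic}

This last section recovers two further results of~\cite{A} from the function $w$.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $a=-\partial_yP\ah$ be the Rayleigh--Taylor coefficient. By~\eqref{chain}, on the free surface one has $\partial_t\phi=a\,\partial_th$, $\nabla\phi=a\nabla h$ and $\partial_y\phi=1-a$. Inserting these values in the definition of $w$ and in~\eqref{HS} gives
\begin{equation}\label{traces}
w\ah-1=a(\partial_th-1),\qquad \partial_th+1=a(1+|\nabla h|^2).
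\end{equation}
Eliminating $a$, we see that $w\ah=\omega$. Thus $w$ is the harmonic extension of $\omega$.

For $u=\phi$ or $u=w$, the relation $\Delta_xu=-\partial_y^2u$ and the decay in \S\ref{S:potential} imply
$$
\cn\int_{-\infty}^h\nabla u\dy=(\nabla h\cdot\nabla u-\partial_yu)\ah=-G(h)(u\ah).
$$
In particular $\partial_th=\cn\int_{-\infty}^h\nabla\phi\dy$. We differentiate in time, substitute $\partial_t\phi=w-\partial_y\phi$ and use~\eqref{traces}:
\begin{align*}
\partial_t^2h&=\cn\Big((\partial_th-1)\nabla\phi\ah+\int_{-\infty}^h\nabla w\dy\Big)\\
&=\cn\big((\omega-1)\nabla h\big)-G(h)\omega.
\end{align*}
This is~\eqref{elliptic}.
\end{proof}

\begin{remark}
Under the assumptions of $ii)$, the argument of~\cite{A} also bounds $\ddtt I_\Phi$ from below by $\int\Phi''(h)\,a\,|\nabla_{t,x}h|^2\dx$. This bound follows from~\eqref{main} too, with an explicit remainder. The function $U=\Phi'(y)-\Phi'(\phi)$ vanishes on the free surface, where $N\cdot\grad U=\Phi''(h)(1+\partial_th)$. Green's second identity for $w$ and $U$, together with~\eqref{traces}, gives
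\begin{multline*}
\iint_{\Omega_\ell}\big(\Phi'''(y)-\Phi'''(\phi)|\grad\phi|^2\big)w\dy\dx
+\int_{\xT^n}(w\,\partial_yU-U\partial_yw)\al\dx\\
=\int_{\xT^n}\Phi''(h)\,a\,|\nabla_{t,x}h|^2\dx.
\end{multline*}
By the expansion in \S\ref{S:potential}, $\partial_yw\al$ has mean zero, and the second integral equals $\Phi''(\ell)\int w\al\dx+o(1)$ as $\ell\to-\infty$. Comparing with~\eqref{main}, we obtain
$$
\ddtt I_\Phi=\int_{\xT^n}\Phi''(h)\,a\,|\nabla_{t,x}h|^2\dx+\iint_\Omega\Phi'''(\phi)\,|\grad\phi|^2\,w\dy\dx.
$$
The last term is non-negative when $\Phi'''\ge0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A}
T.~Alazard, \emph{Convexity and the Hele-Shaw equation}, Water Waves \textbf{3} (2021), 5--23; arXiv:2003.02618.

\bibitem{AB}
T.~Alazard and D.~Bresch, \emph{Functional inequalities and strong Lyapunov functionals for free surface flows in fluid dynamics}, Interfaces Free Bound. \textbf{26} (2024), 1--30.

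\bibitem{AK}
T.~Alazard and H.~Koch, \emph{The Hele-Shaw semi-flow}, arXiv:2312.13678.

\bibitem{AMS}
T.~Alazard, N.~Meunier and D.~Smets, \emph{Lyapunov functions, identities and the Cauchy problem for the Hele-Shaw equation}, Comm. Math. Phys. \textbf{377} (2020), 1421--1459.

\bibitem{CJK}
S.~Choi, D.~Jerison and I.~Kim, \emph{Regularity for the one-phase Hele-Shaw problem from a Lipschitz initial surface}, Amer. J. Math. \textbf{129} (2007), 527--582.

\bibitem{CKM}
C.~Collins, I.~Kim and S.~Munoz, \emph{Space-time geometry of Hele-Shaw flow}, arXiv:2608.16509.

\bibitem{CM}
A.~C\'ordoba and \'A.~D.~Mart\'{\i}nez, \emph{A pointwise inequality for fractional Laplacians}, Adv. Math. \textbf{280} (2015), 79--85.

\bibitem{E}
L.~C.~Evans, \emph{Partial differential equations}, second edition, Graduate Studies in Mathematics 19, Amer. Math. Soc., 2010.

\bibitem{G}
B.~Gustafsson, \emph{Applications of variational inequalities to a moving boundary problem for Hele Shaw flows}, SIAM J. Math. Anal. \textbf{16} (1985), 279--300.

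\bibitem{L}
D.~Lannes, \emph{Well-posedness of the water-waves equations}, J. Amer. Math. Soc. \textbf{18} (2005), 605--654.

\bibitem{R}
S.~Richardson, \emph{Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel}, J. Fluid Mech. \textbf{56} (1972), 609--618.

\end{thebibliography}

\end{document}
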